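\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[hmarginratio=1:1]{geometry}

\theoremstyle{plain}
\newtheorem*{claim*}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Finite generation and direct products]{Finite generation and direct products of right noetherian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semigroups whose right congruences are all finitely generated are called {\em right noetherian}.
We prove that every right noetherian semigroup is finitely generated, which solves a problem of Hotzel.
We also prove that the direct product of two right noetherian monoids is right noetherian, which solves a problem of Miller and Ru{\v s}kuc,
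and we determine exactly when the direct product of two semigroups is right noetherian.
\end{abstract}

\maketitle

\section{Introduction}

We call a semigroup {\em right noetherian} if its right congruences satisfy the ascending chain condition, that is, if each of them is finitely generated.
A group has this property precisely when all its subgroups are finitely generated, and is then simply called {\em noetherian}.

The question whether a right noetherian semigroup must be finitely generated goes back to Hotzel \cite{Hotzel}; see also \cite{Bergman,Kozhukhov,MR}.
The answer was known to be positive for commutative semigroups, by Budach \cite{Budach}, and for weakly periodic semigroups, by Hotzel himself.
The same question has been studied under the stronger assumption that the semigroup algebra over a field is right noetherian.
There a positive answer was known if, in addition, the algebra is left noetherian, satisfies a polynomial identity or has finite Gelfand--Kirillov dimension; see \cite{JObook}.
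Hotzel's question is listed as open in a report from February 2026 on work of Brookes, Gould, Miller and Ru{\v s}kuc \cite{BGMR}.
That work appears to concern the cancellative case. We have not seen a full account of it, and claim no priority for finite generation in that case (Proposition \ref{bounded}(1)).

Direct products were investigated by Miller and Ru{\v s}kuc in \cite[Section 4]{MR}.
They showed that the product of a right noetherian monoid with a finite monoid, a finitely generated commutative monoid or a right noetherian inverse semigroup is right noetherian.
They also found right noetherian semigroups whose product is not right noetherian, and asked whether this can happen for monoids \cite[Open Problem 4.8]{MR}.
For the weaker condition that all right ideals be finitely generated, direct products were dealt with by Miller \cite{Miller}.

Our aim is to settle both problems in full.
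We show that every right noetherian semigroup is finitely generated (Theorem \ref{fg}) and that the direct product of any two right noetherian monoids is right noetherian (Theorem \ref{dp}).
From the latter we derive necessary and sufficient conditions for a direct product of two arbitrary semigroups to be right noetherian (Theorem \ref{dpsemigroups}).

Section 2 collects some elementary facts about acts.
In Section 3, we describe the ideals and the group of fractions of a cancellative right noetherian monoid.
In Section 4, we carry this information over to prime monoids, by means of the endomorphisms of a uniform right ideal.
We then apply it to finite generation (Section 5) and to direct products (Section 6).

\section{Noetherian acts}

The results of this section are standard; compare \cite[Sections 2 and 3]{MR}.
Acts are right acts over monoids, and maps are written on the left.
Subacts, ideals and directed sets are non-empty.
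We use without comment the description of the congruence generated by a symmetric set $X$ of pairs:
two elements are related if one can be reached from the other by finitely many steps $xm\to ym$, where $(x,y)\in X$ and $m$ belongs to the monoid.

An act is {\em noetherian} if its congruences satisfy the ascending chain condition, or equivalently are all finitely generated.
Clearly subacts and homomorphic images of noetherian acts are noetherian.
We write $A/B$ for the Rees quotient of $A$ by a subact $B$.

\begin{lemma}\label{extension}
Let $B$ be a subact of an act $A$.
\begin{enumerate}
\item If $A/B$ is noetherian, then a congruence on $A$ is finitely generated whenever its restriction to $B$ is.
In particular, if $B$ and $A/B$ are noetherian, then so is $A$.
\item If $A$ is a finite union of noetherian subacts, then $A$ is noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho$ be the congruence in question, and let $\beta$ be the Rees congruence of $B$.
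There is a finitely generated congruence $\sigma\subseteq\rho$ that agrees with $\rho$ on $B$ and satisfies $\sigma\vee\beta=\rho\vee\beta$.
If $x\,\rho\,y$, then either $x\,\sigma\,y$, or $x\,\sigma\,b$ and $y\,\sigma\,b'$ for some $b,b'\in B$.
In the second case $b\,\rho\,b'$, so $b\,\sigma\,b'$. Hence $\rho=\sigma$.

(2) Let $A=A_1\cup A_2$ with $A_1$ and $A_2$ noetherian.
The image of $A_2$ in $A/A_1$ is noetherian and omits at most one element. Now apply (1) twice, and use induction.
\end{proof}

We quasi-order an $M$-act $A$ by
$$a\leq b\iff b\in aM.$$
If $A$ is noetherian, then its subacts satisfy the ascending chain condition.
This means that $\leq$ is a {\em well-quasi-order}: every infinite sequence has an infinite non-decreasing subsequence \cite{Higman}.
It also means that down-sets satisfy the descending chain condition.
A non-empty down-set that is not directed is the union of two smaller down-sets, so every down-set of $A$ is a finite union of directed down-sets.
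We shall also use the fact that if a finite union of subsets is cofinal in a directed set, then one of these subsets is cofinal.

We call a submonoid $T$ of $M$ {\em unitary} if $t\in T$ and $tm\in T$ together imply $m\in T$.
The quasi-order of $T$ is then the restriction of that of $M$.

\begin{lemma}\label{unitary}
A unitary submonoid $T$ of a right noetherian monoid $M$ is right noetherian.
\end{lemma}

\begin{proof}
Let $\rho$ be a right congruence on $T$.
If $x\,\rho\,y$ and $xm\in T$, then $m\in T$, so $xm\,\rho\,ym$.
Hence the right congruence on $M$ generated by $\rho$ restricts to $\rho$ on $T$.
A strictly ascending chain for $T$ would therefore yield one for $M$.
\end{proof}

\section{Cancellative monoids}

Throughout this section, $C$ is a cancellative right noetherian monoid with group of units $C^\times$.
We start with three simple observations, the first of which is familiar from \cite{JObook}.

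\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item For all $y,b\in C$ there exists $m\geq1$ such that $y^mb\in bC$.
\item $C$ has a group of right fractions $G=CC^{-1}$, and $G$ is noetherian.
\item If $H$ is a subgroup of $G$ and $Hc\subseteq C$, then $\{hcC:h\in H\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There exist $i<j$ with $y^ib\leq y^jb$, and we cancel $y^i$.

(2) The Ore condition follows from (1).
A subgroup $H$ of $G$ is determined by the right congruence $\{(c,d):cd^{-1}\in H\}$ on $C$, so subgroups satisfy the ascending chain condition.

(3) Otherwise $h'cC\subsetneq hcC$ for some $h,h'\in H$.
Putting $v=h'^{-1}h$, we obtain a chain $cC\subsetneq vcC\subsetneq v^2cC\subsetneq\cdots$ of right ideals of $C$.
\end{proof}

We extend $\leq$ to $G$ by writing $g\leq h$ if $h\in gC$.
This quasi-order is invariant under left multiplication, and every finite subset of $G$ has an upper bound in $C$.

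\begin{defn}
A {\em sector} is a directed down-set of $G$.
We write $\cP$ for the set of {\em proper} sectors, meaning those different from $G$.
For $c\in C$ we put
$$\cP_c=\{\xi\in\cP:1\in\xi,\ c\notin\xi\}.$$
\end{defn}

The group $G$ acts on $\cP$ by left multiplication.
The map $\xi\mapsto\xi\cap C$ is an order isomorphism from the sectors containing $1$ onto the directed down-sets of $C$.
This gives the first two of the following facts, and the third follows by taking an upper bound.
\begin{enumerate}
\item[(S1)] The sectors containing $1$ satisfy the descending chain condition.
\item[(S2)] For each $c\in C$, the set $C\setminus cC$ is covered by finitely many members of $\cP_c$, and every member of $\cP_c$ is contained in one of them.
\item[(S3)] $C$ is not covered by finitely many proper sectors.
\end{enumerate}

The next lemma singles out a family of large proper sectors.
When $C=\mathbb{N}_0^d$, it consists of the half-spaces $\{x\in\mathbb{Z}^d:x_i\leq n\}$.

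\begin{lemma}\label{omega}
There is a union $\Omega$ of finitely many $G$-orbits in $\cP$ such that every proper sector is contained in a member of $\Omega$,
and $D_c=\Omega\cap\cP_c$ is finite for every $c\in C$.
\end{lemma}

\begin{proof}
Give $\cP$ the topology induced by the compact space $\{0,1\}^G$ of subsets of $G$.
For $g,h\in G$ we can write $gC\cap hC=k_1C\cup\dots\cup k_nC$.
A down-set contains an upper bound of $g$ and $h$ if and only if it contains some $k_i$.
Directedness is therefore a closed condition on down-sets containing $1$, and each $\cP_c$ is compact.

Let $z\in C$ be an upper bound of a finite symmetric generating set of $G$.
For each $\xi\in\cP$ there exist $g\in\xi$ and a generator $x$ with $gx\notin\xi$, and then $g^{-1}\xi\in\cP_z$.
So every orbit meets $\cP_z$.
By (S2), it now suffices to show that any given $\mu\in\cP$ is contained in a member of an orbit that meets each $\cP_c$ in a finite set.

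Every non-empty closed invariant subset of $\cP$ meets the compact set $\cP_z$.
By Zorn's lemma, the closure of $G\mu$ in $\cP$ contains a minimal such subset $Y$.
Using (S1), choose $\eta$ minimal among the members of $Y$ that contain $1$, and write $C\setminus\eta=b_1C\cup\dots\cup b_nC$.
The set
$$\{\zeta\in\cP:1\in\zeta,\ b_1,\dots,b_n\notin\zeta\}$$
is an open neighbourhood of $\eta$, and all its members are contained in $\eta$.
It follows that some translate of $\mu$ is contained in $\eta$, and that $\eta$ is isolated in $Y$.
The non-isolated points of $Y$ form a closed invariant set, which is empty by minimality.
Thus $Y$ is discrete, and so, again by minimality, it is a single orbit.
Finally, $Y\cap\cP_c$ is compact and discrete, and hence finite.
\end{proof}

We now come to the key result of the paper.

\begin{prop}\label{bounded}
Let $C$ be a cancellative right noetherian monoid.
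\begin{enumerate}
\item $C$ has a finite generating set $X$.
\item Every directed down-set of $C$ contains a cofinal sequence of the form $s,sy,sy^2,\dots$, where $s,y\in C$.
\item There is an ideal $I$ of $C$ such that $I\subseteq xC$ for all $x\in X$. Every right ideal of $C$ contains a power of $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a submonoid of $C$ {\em small} if it is unitary and disjoint from some principal right ideal of $C$.
There is no infinite chain $C=C_0\supset C_1\supset\cdots$ in which each $C_{i+1}$ is small in $C_i$.
Indeed, choose $z_i\in C_i$ with $C_{i+1}\cap z_iC_i=\emptyset$.
There exist $i<j$ with $z_j\in z_iC$.
As $C_i$ is unitary in $C$, we get $z_j\in C_{i+1}\cap z_iC_i$, a contradiction.
In view of Lemma \ref{unitary}, we may therefore assume that the proposition holds for all small submonoids of $C$.

The proposition is clear if $C$ is a group, so suppose that it is not.
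Then $\{g\in G:g\leq1\}$ is a proper sector, so $\Omega\neq\emptyset$.

\textit{Step 1: proof of (1).}
For $c,d\in C$, the set $D_{cd}$ is the disjoint union of $D_c$ and $cD_d$.
Hence $\ell(c)=|D_c|$ defines a homomorphism $\ell:C\to\mathbb{N}_0$.
It is non-zero, since some member of $\Omega$ contains $1$ and none contains $C$.
So $\ell^{-1}(0)$ is small, and hence finitely generated.
Its complement is a right ideal, and equals $YC$ for some finite set $Y$.
By induction on $\ell(c)$, every $c\in C$ is a product of elements of $Y\cup\ell^{-1}(0)$.

From now on we fix a finite generating set $X$ of $C$ and an upper bound $z\in C$ of $X$.

\textit{Step 2: proof of (2) for a directed down-set $Z\neq C$.}
Let $\xi$ be the proper sector with $\xi\cap C=Z$.
If $s\in Z$, then $sC\not\subseteq Z$, because $sC$ is cofinal in $C$.
So there exist $s'\in sC\cap Z$ and $x\in X$ with $s'x\notin Z$, and then $s'^{-1}\xi\in\cP_z$.
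By (S2) and Lemma \ref{omega}, there are finitely many members of $\Omega$ such that each member of $\cP_z$ is contained in one of them.
Consequently there exists $\delta\in\Omega$, containing $1$, for which
$$\Sigma=\{s\in Z:\xi\subseteq s\delta\}$$
is cofinal in $Z$. Choose $b\in C\setminus\delta$.

We claim that $\{s\delta:s\in\Sigma\}$ is finite.
Suppose that $s_1\delta,s_2\delta,\dots$ are distinct, where $s_i\in\Sigma$.
Passing to a subsequence, we may assume that $s_1b\leq s_2b\leq\cdots$.
Let $i\leq j$. Then $s_j\in\xi\subseteq s_i\delta$.
On the other hand $s_ib\notin s_i\delta$, so $s_jb\notin s_i\delta$.
Thus the $j$ distinct sectors $s_j^{-1}s_i\delta$, $1\leq i\leq j$, all belong to $D_b$.
This is impossible for $j>|D_b|$, and the claim is proved.

It follows that $s\delta$ is constant on some cofinal subset $\Sigma'$ of $\Sigma$.
Choose $s_0\in\Sigma'$, and put
$$C_\delta=\{c\in C:c\delta=\delta\},\qquad Z'=\{c\in C_\delta:s_0c\in Z\}.$$
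The submonoid $C_\delta$ is unitary. It is contained in $\delta$, and hence is disjoint from $bC$, so it is small.
The set $s_0Z'$ contains $\Sigma'\cap s_0C$, so it is cofinal in $Z$.
Therefore $Z'$ is a directed down-set of $C_\delta$, and it contains a cofinal sequence $(sy^n)$.
The sequence $(s_0sy^n)$ is then cofinal in $Z$.

\textit{Step 3: if $\eta$ is a proper sector, then $\{c^{-1}\eta:c\in\eta\cap C\}$ is finite.}
Suppose not, and let $Z\subseteq\eta$ be a minimal down-set of $C$ on which the map $c\mapsto c^{-1}\eta$ takes infinitely many values.
Then $Z$ is directed, so by Step 2 it contains a cofinal sequence $(sy^n)$.
The sector $\eta'=s^{-1}\eta$ contains $y^n$ for all $n\geq0$.
Write $C\setminus\eta'=b_1C\cup\dots\cup b_tC$.
By Lemma \ref{basic}(1) there exists $m\geq1$ with $y^mb_i\in b_iC$ for all $i$, and it follows that $y^{-m}\eta'\subseteq\eta'$.
The chain $\eta'\supseteq y^{-m}\eta'\supseteq y^{-2m}\eta'\supseteq\cdots$ terminates by (S1), so $y^m\eta'=\eta'$.
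Replacing $y$ by $y^m$, we assume that $y\eta'=\eta'$.

Suppose first that $y\in C^\times$. Then $Z\cap sC=sC^\times$.
By Lemma \ref{basic}(3), a subgroup of finite index in $C^\times$ fixes every $b_iC$, and hence fixes $\eta'$.
So our map takes finitely many values on $Z\cap sC$.
The same holds on $Z\setminus sC$ by minimality, and we have a contradiction.

Now suppose that $y\notin C^\times$, and let $c=sd\in Z$ with $d\in C$.
Then $d\leq y^n$ for some $n$.
Since $y$ is not a unit, $y^k\leq d$ forces $k\leq n$, so we can write $d=y^kr$ with $r\in C\setminus yC$.
As $r\leq y^{n-k}$, we have $sr\in Z\setminus syC$. Moreover,
$$c^{-1}\eta=r^{-1}y^{-k}\eta'=r^{-1}\eta'=(sr)^{-1}\eta.$$
Thus every value taken on $Z$ is taken on the smaller down-set $Z\setminus syC$, which is again a contradiction.

\textit{Step 4: conclusion.}
Cover $C\setminus zC$ by proper sectors $\mu_1,\dots,\mu_k$.
By Step 3 and (S3), there exists $w\in C$ that lies in none of the sectors $c^{-1}\mu_i$ with $c\in\mu_i\cap C$.
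If $c\in C$ and $cw\in\mu_i$, then $c\in\mu_i$ and $w\in c^{-1}\mu_i$, which has been excluded.
Hence $Cw\subseteq zC$, and the ideal $I=CwC$ is contained in $xC$ for every $x\in X$.
Writing $I^0=C$, we deduce that
\begin{equation}\label{powers}
I^{n+1}\subseteq xI^n\qquad(x\in X,\ n\geq0).
\end{equation}
So $I^n\subseteq x_1\cdots x_nC$ for all $x_1,\dots,x_n\in X$, which proves (3).
It also shows that $(w^n)$ is cofinal in $C$, which is the remaining case of (2).
\end{proof}

The final result of this section is needed only for direct products.
For submonoids of polycyclic-by-finite groups, it is part of a theorem of Jespers and Okni\'nski \cite{JO,JObook}.
We use the theorem that a finitely generated group of at most linear growth has a cyclic subgroup of finite index \cite{Justin,WvdD}.
The idea of considering minimal closed invariant sets of subgroups comes from \cite{GW}.

\begin{thm}\label{structure}
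Let $C$ be a cancellative right noetherian monoid with group of fractions $G$.
Then $G$ has a normal subgroup $\Delta\subseteq C^\times$ such that $G/\Delta$ is virtually abelian.
\end{thm}

\begin{proof}
We may assume that $C\neq G$. Take $\Omega$, $X$ and $I$ as above, choose $w\in I$, and put
$$\Omega_n=\{\omega\in\Omega:\omega\cap I^n\neq\emptyset\}\qquad(n\geq0).$$
These sets form a descending chain, whose intersection is empty by Proposition \ref{bounded}(3).
We say that the members of $\Omega_n\setminus\Omega_{n+1}$ have {\em level} $n$.
For $x\in X$ we have $x\Omega_n\subseteq\Omega_n$ and, by \eqref{powers}, $x^{-1}\Omega_{n+1}\subseteq\Omega_n$.
Hence $x^{\pm1}$ changes a positive level by at most $1$.

If $\omega\in\Omega_0$ and $k$ is maximal with $w^k\in\omega$, then $\omega\in w^kD_w$.
Multiplication by $w$ strictly increases levels, so there are at most $d=|D_w|$ sectors of each level.
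Writing $B_r$ for the ball of radius $r$ in $G$ with respect to $X\cup X^{-1}$, we obtain
\begin{equation}\label{growth}
|B_r\omega|\leq d(2r+1)\qquad(\omega\in\Omega_r).
\end{equation}

\begin{claim*}
For each orbit $O\subseteq\Omega$, the permutation group induced by $G$ on $O$ is virtually abelian.
\end{claim*}

\begin{proof}
The subgroups of $G$ form a closed subspace of $\{0,1\}^G$.
Each subgroup $H$ is finitely generated, so the subgroups containing $H$ form a neighbourhood of $H$.
Let $G_\omega$ denote the stabiliser of $\omega$, and put
$$\mathcal{H}=\bigcap_{n\geq0}\overline{\{G_\omega:\omega\in O\cap\Omega_n\}}.$$
This set is non-empty, compact and invariant under conjugation.
Consider a minimal non-empty closed invariant subset of $\mathcal{H}$.
Any member of this subset that is maximal under inclusion is isolated in it.
As in Lemma \ref{omega}, the subset is therefore discrete, and so it is finite.
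Hence some $H\in\mathcal{H}$ has a normaliser $L$ of finite index in $G$.

The number of cosets $gH$ with $g\in B_r$ depends only on $H\cap B_{2r}$, so by \eqref{growth} it is at most $d(2r+1)$.
Thus the finitely generated group $L/H$ has at most linear growth, and is virtually cyclic.
Let $H_0$ and $L_0$ be the normal cores of $H$ and $L$ in $G$.
Then $L_0/H_0$ embeds in a finite direct power of $L/H$, so $G/H_0$ is virtually abelian.
Finally, $H\subseteq G_\omega$ for some $\omega\in O$, so $H_0$ acts trivially on $O$.
\end{proof}

Let $K$ be the kernel of the action of $G$ on $\Omega$.
There are finitely many orbits, so $G/K$ is virtually abelian.
Let $Y$ be a finite symmetric generating set of $K$, with upper bound $z\in C$; thus $YzC\subseteq C$.
Cover $C\setminus zC$ by finitely many members of $\Omega$, and choose $c\in C$ outside all of them.
These sectors are fixed by $K$, so they are disjoint from $Kc$.
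Hence $Kc\cap C\subseteq zC$, and so $Kc\cap C$ is closed under left multiplication by $Y$.
It follows that $Kc\subseteq C$.

By Lemma \ref{basic}(3), the stabiliser $K\cap cC^\times c^{-1}$ of $cC$ has finite index in $K$.
Since $K$ is normal, so does $K\cap C^\times$.
As $K$ is finitely generated, it has a characteristic subgroup $\Delta$ of finite index contained in $C^\times$.
The group $G/\Delta$ is finitely generated and finite-by-(virtually abelian), and is therefore virtually abelian.
\end{proof}

\section{Prime monoids}

In this section we adapt Goldie's method of uniform right ideals from rings to monoids.
Let $M$ be a right noetherian monoid with a zero $0\neq1$.
All $M$-acts considered here have an element $0$ such that $0m=a0=0$ for all $m$ and $a$.

A non-zero act $A$ is {\em uniform} if any two non-zero subacts have non-zero intersection.
By a {\em partial automorphism} of a uniform act we mean an isomorphism $\varphi$ between two non-zero subacts.
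Two partial automorphisms have the same {\em germ} if they agree on some non-zero subact.
The germs $[\varphi]$ form a group $G(A)$ under composition.

\begin{lemma}\label{rigid}
A noetherian uniform act $A$ has a non-zero subact $A_0$ such that $\varphi(a)=a$ whenever $[\varphi]=1$ and $a\in A_0\cap\dom\varphi$.
\end{lemma}

\begin{proof}
The pairs $(a,\varphi(a))$ with $[\varphi]=1$ and $a\in\dom\varphi$ form a congruence $\tau$.
It is generated by a finite symmetric set of pairs $(a_i,\varphi_i(a_i))$.
Let $A_0$ be a non-zero subact on which every $\varphi_i$ is the identity.
If $a_im\in A_0$, then $\varphi_i(a_i)m=\varphi_i(a_im)=a_im$.
Hence every element of $A_0$ forms a $\tau$-class on its own.
\end{proof}

For the rest of the section we assume that $M$ is {\em prime}, meaning that the product of two non-zero ideals is non-zero.
The same then holds for two non-zero right ideals.

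\begin{prop}\label{endomorphisms}
The monoid $M$ has a uniform right ideal $U$ all of whose non-zero act endomorphisms are injective.
These endomorphisms form a cancellative right noetherian monoid $E$, and $f\mapsto[f]$ identifies $G(U)$ with the group of fractions of $E$.
\end{prop}

\begin{proof}
There is a uniform right ideal $R$.
Otherwise we could find infinitely many non-zero right ideals meeting pairwise in $0$, and their finite unions would violate the ascending chain condition.
Choose $a\in R\setminus\{0\}$ for which the right congruence
$$\mathbf{r}(a)=\{(m,m'):am=am'\}$$
is maximal, and put $U=aM$.
An endomorphism $f$ of $U$ is determined by $f(a)$, and $\mathbf{r}(a)\subseteq\mathbf{r}(f(a))$.
If $f\neq0$, then equality holds, so $f$ is injective.

Let $\rho$ be a right congruence on $E$, and let $\overline{\rho}$ be the congruence on $U$ generated by the pairs $(f(a),g(a))$ with $f\,\rho\,g$.
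Suppose that $f\,\rho\,g$ and $f(a)m=h(a)$, where $h\in E$.
Then $h(U)\subseteq f(U)$, so $k=f^{-1}h$ belongs to $E$, and $k(a)=am$.
Hence $g(a)m=gk(a)$, and $h=fk\,\rho\,gk$.
It follows that $h(a)\,\overline{\rho}\,h'(a)$ if and only if $h\,\rho\,h'$.
Therefore $E$ is right noetherian.

For $u\in U$, let $\lambda_u$ be the endomorphism $w\mapsto uw$ of $U$.
If $W$ is a non-zero subact of $U$, then $WU\neq0$. Therefore
\begin{equation}\label{compress}
\text{there exists }u\in W\text{ such that }\lambda_u\in E\text{ and }\lambda_u(U)\subseteq W.
\end{equation}
In particular, some $k\in E$ maps $U$ into the subact $U_0$ given by Lemma \ref{rigid}.
If $f,g\in E$ have the same germ, then $kg(kf)^{-1}$ has trivial germ and its domain lies in $U_0$.
So $kf=kg$, and $f=g$. Thus $E$ embeds in $G(U)$.
Finally, given a partial automorphism $\varphi$, choose $f\in E$ with $f(U)\subseteq\dom\varphi$.
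Then $\varphi f\in E$ and $[\varphi]=[\varphi f][f]^{-1}$.
\end{proof}

We retain the notation $U$, $E$ and $\lambda_u$, and note that $f\lambda_u=\lambda_{f(u)}$ for all $f\in E$.
Proposition \ref{bounded} has the following consequence for $M$.

\begin{prop}\label{primebounded}
There is a non-zero ideal $K$ of $M$ such that:
\begin{enumerate}
\item every non-zero subact of $U$ contains $UK^n$ for some $n$;
\item every non-zero ideal of $M$ contains a power of $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the ideal of $E$ given by Proposition \ref{bounded}(3).
Choose $f\in I$, and put $P=f(U)$ and $K=MP$. Then $\lambda_p\in I\cup\{0\}$ for all $p\in P$.

(1) Let $W$ be a non-zero subact of $U$.
By \eqref{compress}, the set $\{g\in E:g(U)\subseteq W\}$ is non-empty.
It is a right ideal of $E$, so it contains some $I^n$.
For $u\in U$ and $p_1,\dots,p_{n+1}\in P$, we then have
$$up_1\cdots p_{n+1}=\lambda_u\lambda_{p_1}\cdots\lambda_{p_n}(p_{n+1})\in W.$$
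Hence $UK^{n+1}=UP^{n+1}\subseteq W$.

(2) If $L$ is a non-zero ideal, then $UL\neq0$, so $UK^n\subseteq UL\subseteq L$ for some $n$.
Therefore $K^{n+1}\subseteq MUK^n\subseteq L$.
\end{proof}

We next transfer Theorem \ref{structure} to quotients of $U$.

\begin{prop}\label{germs}
Let $A=U/\theta$, where $\theta$ is a congruence having $\{0\}$ as a class.
Then $A$ is uniform and $G(A)$ is noetherian.
Moreover, $G(A)$ has a normal subgroup $\Delta_A$ with the following properties.
\begin{enumerate}
\item $G(A)/\Delta_A$ is virtually abelian.
\item Every non-zero subact of $A$ contains a non-zero subact $A'$ on which $\Delta_A$ acts by automorphisms,
in such a way that $\varphi(a)=[\varphi]a$ whenever $[\varphi]\in\Delta_A$ and $a\in A'\cap\dom\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
The quotient map $u\mapsto\overline{u}$ sends non-zero elements to non-zero elements, so $A$ is uniform.
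Say that a partial automorphism $\varphi$ of $U$ {\em respects} $\theta$ if
$$u\,\theta\,u'\iff\varphi(u)\,\theta\,\varphi(u')\qquad(u,u'\in\dom\varphi).$$
The germs of such maps form a subgroup $\Gamma$ of $G(U)$.
Each such map induces a partial automorphism of $A$, and this gives a homomorphism $\pi:\Gamma\to G(A)$.

We show that $\pi$ is surjective. Let $\psi$ be a partial automorphism of $A$.
By \eqref{compress} there exists $u$ with $\overline{u}\in\dom\psi$ and $\lambda_u\in E$.
Let $\psi(\overline{u})=\overline{v}$. Then $\psi(\overline{uw})=\overline{vw}$ for all $w\in U$.
Hence $\lambda_v\neq0$, and $\lambda_v\lambda_u^{-1}$ respects $\theta$ and induces a restriction of $\psi$.

Thus $G(A)$ is a quotient of a subgroup of the noetherian group $G(U)$, and so is noetherian.
Let $\Delta\subseteq E^\times$ be the normal subgroup of $G(U)$ given by Theorem \ref{structure}, and put $\Delta_A=\pi(\Delta\cap\Gamma)$.
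Then (1) holds.

For (2), let $A_1$ be a non-zero subact of $A$, and take $A_0$ as in Lemma \ref{rigid}.
The group $\Delta\cap\Gamma$ is generated as a monoid by finitely many automorphisms of $U$.
There is a non-zero subact $W$ of $U$ on which all of these respect $\theta$, and whose image lies in $A_0\cap A_1$.
Choose $f\in E$ with $f(U)\subseteq W$, and let $A'$ be the image of $f(U)$ in $A$.
Since $\Delta f=f\Delta$, the subact $f(U)$ is invariant under $\Delta$.
So every element of $\Delta\cap\Gamma$ restricts to an automorphism of $f(U)$ that respects $\theta$.
Consequently, every $h\in\Delta_A$ is the germ of an automorphism $\hat h$ of $A'$.

If $[\varphi]=h$ and $a\in A'\cap\dom\varphi$, then $\varphi\hat h^{-1}$ has trivial germ and is defined at $\hat h(a)\in A_0$.
Hence $\varphi(a)=\hat h(a)$.
In particular $\hat h$ is unique, so $h\mapsto\hat h$ is the required action.
\end{proof}

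\section{Finite generation}

We can now answer Hotzel's question.

\begin{thm}\label{fg}
Every right noetherian semigroup is finitely generated.
\end{thm}

\begin{proof}
Adjoining an identity and a zero affects neither finite generation nor the property of being right noetherian \cite[Corollaries 3.3 and 3.4]{MR}.
So suppose that $M$ is a right noetherian monoid with zero that is not finitely generated.
Factoring out an ideal that is maximal among those whose Rees quotient is not finitely generated, we may assume the following:
for every non-zero ideal $L$, there is a finitely generated submonoid $T$, containing $0$, such that $M=T\cup L$.

We first show that $M$ is prime.
Suppose that $LL'=0$ for non-zero ideals $L$ and $L'$, and write $L=YM$ with $Y$ finite.
Choose a finitely generated submonoid $T\supseteq Y\cup\{0\}$ with $M=T\cup L=T\cup L'$.
Then $L=YT\cup YL'\subseteq T$, so $M=T$, a contradiction.

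Let $U$, $E$ and $K$ be as in Section 4, and now write $K=YM$ with $Y$ finite.
Choose a finitely generated submonoid $T\supseteq Y\cup\{0\}$ with $M=T\cup YM$.
By repeated substitution, $M=T\cup Y^nM$ for every $n$. Hence
$$M=T\cup J,\qquad\text{where }J=\bigcap_{n\geq1}K^n.$$
Since $M\neq T$, the ideal $J$ is non-zero.
By Proposition \ref{primebounded}(2) we have $J\subseteq MU$, so $M=T\cup MU$.
We write $MU=m_1U\cup\dots\cup m_kU$.

By Proposition \ref{primebounded}(1), $UJ$ is the least non-zero subact of $U$.
Since $U$ embeds in $UJ$ by \eqref{compress}, it follows that $U$ has no proper non-zero subact.
Hence $E$ is a group, and it is finitely generated because it is noetherian.
The non-zero maps $\lambda_u$ form a left ideal of $E$, so they exhaust $E$.
Thus $E$ is generated as a monoid by some $\lambda_{u_1},\dots,\lambda_{u_l}$.

Let $\overline{U}$ be the $M$-act consisting of the orbits $\overline{u}$ of $E$ on $U$.

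\begin{claim*}
$\overline{U}$ is finitely generated as a $T$-act.
\end{claim*}

\begin{proof}
Write $\overline{u}\approx\overline{v}$ if $\overline{u}m=\overline{v}m$ for all $m\in MU$.
This is a congruence, since $MU$ is a left ideal.
For $w\in U$ we have $um_iw=\lambda_{um_i}(w)$, so $\overline{u}m_iw$ equals $\overline{0}$ if $um_iU=0$, and equals $\overline{w}$ otherwise.
Hence $\approx$ has at most $2^k$ classes.

For a $T$-subact $B$ of $\overline{U}$, let $\rho_B$ be the equivalence relation that agrees with $\approx$ on $B$ and has singleton classes outside $B$.
It is compatible with the action of $T$, and the elements of $MU$ send related elements to equal ones.
So $\rho_B$ is a congruence on the noetherian $M$-act $\overline{U}$.
In an infinite strictly ascending chain of $T$-subacts $B_n$, the terms would eventually all meet the same $\approx$-classes.
From that point on the congruences $\rho_{B_n}$ would strictly increase, which is impossible.
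\end{proof}

By the claim, there is a finite set $F\subseteq U$ such that every element of $U$ has the form $f(u)t$ with $f\in E$, $u\in F$ and $t\in T$.
Therefore $M$ is generated by $T$, $F$, the elements $u_j$ and the elements $m_i$.
This contradiction completes the proof.
\end{proof}

\begin{corollary}
Let $R$ be a non-zero ring with identity and let $S$ be a semigroup.
If the semigroup ring $R[S]$ is right noetherian, then $S$ is finitely generated.
\end{corollary}

\begin{proof}
For a right congruence $\rho$ on $S$, the $R$-span of $\{s-t:s\,\rho\,t\}$ is a right ideal of $R[S]$, and it contains $s-t$ only if $s\,\rho\,t$.
Hence $S$ is right noetherian.
\end{proof}

\section{Direct products}

In this section we first treat direct products of monoids, and then deduce the general case.

\begin{thm}\label{dp}
The direct product of two right noetherian monoids is right noetherian.
\end{thm}

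The proof requires one more lemma, which is modelled on the finiteness argument for Graver bases \cite{Graver}.
Let $\rho$ be a congruence on an act with zero, having $\{0\}$ as a class.
A {\em labelling} of $\rho$ is a map $\kappa$ from $\rho\setminus\{(0,0)\}$ to a group such that
$$\kappa(x,y)\kappa(y,z)=\kappa(x,z),\qquad\text{and}\qquad\kappa(xp,yp)=\kappa(x,y)\text{ whenever }xp\neq0.$$

\begin{lemma}\label{graver}
Let $Z$ be a well-quasi-ordered act with zero, and let $\rho$ be a congruence on $Z$ with a labelling $\kappa$ in a finitely generated virtually abelian group $Q$.
Then $\rho$ is generated by the pairs with label $1$ together with finitely many other pairs.
\end{lemma}

\begin{proof}
Choose a subgroup $\mathbb{Z}^d$ of finite index in $Q$ and a left transversal containing $1$.
Each $q\in Q$ is uniquely of the form $tv$, with $t$ in the transversal and $v\in\mathbb{Z}^d$.
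Put $|q|=\|v\|_1$ if $t=1$, and $|q|=\|v\|_1+1$ otherwise.

Suppose that the lemma is false.
Let $\sigma_j$ be the congruence generated by the pairs with label $1$ and the previously chosen pairs $(x_i,y_i)$, $i<j$.
Choose $(x_j,y_j)\in\rho\setminus\sigma_j$ so that its label $q_j=t_jv_j$ has $|q_j|$ as small as possible. Note that $|q_j|>0$.

Since $Z$ and $\mathbb{N}_0^d$ are well-quasi-ordered, there exist $i<j$ such that $x_j=x_ip$ for some $p$, $t_i=t_j$,
and each coordinate of $v_i$ lies weakly between $0$ and the corresponding coordinate of $v_j$.
The pair $(y_ip,y_j)\in\rho$ has label $q_i^{-1}q_j$, and
$$|q_i^{-1}q_j|=\|v_j\|_1-\|v_i\|_1=|q_j|-|q_i|<|q_j|.$$
So this pair belongs to $\sigma_j$.
As $(x_j,y_ip)=(x_ip,y_ip)\in\sigma_j$, we obtain $(x_j,y_j)\in\sigma_j$, a contradiction.
\end{proof}

Let $M$ and $N$ be monoids with zero.
For an $M$-act $A$ and an $N$-act $B$, both with zero, let $A\wedge B$ be the Rees quotient of the $(M\times N)$-act $A\times B$ by $(A\times\{0\})\cup(\{0\}\times B)$.
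We write $a\wedge b$ for the image of $(a,b)$.
If $A'$ is a subact of $A$, then $(A\wedge B)/(A'\wedge B)\cong(A/A')\wedge B$, and similarly in the second factor.
We use this together with Lemma \ref{extension} throughout the next proof.

\begin{proof}[Proof of Theorem \ref{dp}]
We show that $M\wedge N$ is a noetherian act for all right noetherian monoids $M$ and $N$ with zero.
This suffices: if $M$ and $N$ arise by adjoining zeros to the given monoids, then $M\wedge N$ is their direct product with a zero adjoined.

\textit{Step 1: reduction to uniform acts.}
Suppose that $M\wedge N$ is not noetherian.
Choose a maximal pair of ideals $(I,J)$ such that $(M/I)\wedge(N/J)$ is not noetherian, and replace $M$ and $N$ by these quotients.
Then $A\wedge B$ is noetherian whenever $A$ and $B$ are finitely generated and one of them is annihilated by a non-zero ideal.

If $LL'=0$ for non-zero ideals $L$ and $L'$ of $M$, then $L\wedge N$ and $(M/L)\wedge N$ are noetherian, and hence so is $M\wedge N$.
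Therefore $M$ is prime, and likewise $N$ is prime.
Let $U\subseteq M$ and $V\subseteq N$ be given by Proposition \ref{endomorphisms}.
The acts $(M/MU)\wedge N$ and $MU\wedge(N/NV)$ are noetherian, so $MU\wedge NV$ is not.
This act is a finite union of homomorphic images $mU\wedge nV$ of $U\wedge V$, so $U\wedge V$ is not noetherian.

Choose a maximal pair of congruences $(\theta,\theta')$ on $U$ and $V$ such that $A\wedge B$ is not noetherian, where $A=U/\theta$ and $B=V/\theta'$.
Thus $A\wedge B$ becomes noetherian if either factor is replaced by a proper quotient.
If the $\theta$-class of $0$ were non-zero, then $A$ would be annihilated by a non-zero ideal, by Proposition \ref{primebounded}(1).
Hence Proposition \ref{germs} applies to $A$, and likewise to $B$.

Fix a congruence $\rho$ on $A\wedge B$ that is not finitely generated.

\textit{Step 2: construction of a labelling.}
We claim that
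\begin{equation}\label{fibres}
(a\wedge b)\,\rho\,(a'\wedge b)\text{ and }b\neq0\quad\Longrightarrow\quad a=a'.
\end{equation}
Suppose that $a\neq a'$.
Let $\sigma\subseteq\rho$ be generated by the pair $(a\wedge b,a'\wedge b)$, and let $\alpha$ be the congruence on $A$ generated by $(a,a')$.
The image of $A\wedge bN$ in $(A\wedge B)/\sigma$ is a homomorphic image of $(A/\alpha)\wedge bN$.
The Rees quotient by this image is a homomorphic image of $A\wedge(B/bN)$.
Both are noetherian, so $(A\wedge B)/\sigma$ is noetherian, and $\rho$ is finitely generated.
This contradiction proves \eqref{fibres}. The corresponding statement holds in the second factor.

Taking $a'=0$ in \eqref{fibres} shows that $\{0\}$ is a $\rho$-class.
Now let $(a\wedge b)\,\rho\,(a'\wedge b')$, with both elements non-zero. If $am=am'$, then
$$(a'm\wedge b')\,\rho\,(am\wedge b)=(am'\wedge b)\,\rho\,(a'm'\wedge b'),$$
so $a'm=a'm'$; and conversely.
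Hence $a'm\mapsto am$ is a partial automorphism $\varphi$ of $A$.
Similarly, $b'n\mapsto bn$ is a partial automorphism $\psi$ of $B$.
The formula
$$\kappa(a\wedge b,a'\wedge b')=([\varphi],[\psi])$$
defines a labelling of $\rho$ in the group $G(A)\times G(B)$, which is noetherian because both factors are.

\textit{Step 3: finite generation of $\rho$.}
Put $\Delta=\Delta_A\times\Delta_B$, and let $H$ be the subgroup generated by those labels that lie in $\Delta$.
The set of labels is closed under inversion, so $H$ is generated as a monoid by finitely many labels $h_i=\kappa(x_i,y_i)$.
Write $y_i=a_i\wedge b_i$.
Choose non-zero subacts $A'\subseteq\bigcap_ia_iM$ and $B'\subseteq\bigcap_ib_iN$ as in Proposition \ref{germs}(2), and put $Z=A'\wedge B'$.
Since $A'$ and $B'$ are well-quasi-ordered, so is $Z$. In particular, $Z$ has a finite generating set $F$.
The group $\Delta$ acts on $Z$ by automorphisms, and
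\begin{equation}\label{action}
x\,\rho\,z,\quad 0\neq z\in Z,\quad\kappa(x,z)=h\in\Delta\quad\Longrightarrow\quad x=hz.
\end{equation}

For each $i$, every non-zero $z\in Z$ has the form $y_ip$.
Then $\kappa(x_ip,z)=h_i$, so $h_iz\,\rho\,z$ by \eqref{action}.
The finitely many pairs $(h_iz,z)$ with $z\in F$ therefore belong to $\rho|_Z$.
The congruence they generate contains $(h_iz,z)$ for all $z\in Z$, and hence contains $(hz,z)$ for all $h\in H$ and $z\in Z$.
By \eqref{action}, it contains every pair of $\rho|_Z$ whose label lies in $\Delta$.

Now apply Lemma \ref{graver} to $\rho|_Z$, with the labels taken modulo $\Delta$.
We conclude that $\rho|_Z$ is finitely generated.
Finally, $(A\wedge B)/Z$ is noetherian, because $(A/A')\wedge B$ and $A'\wedge(B/B')$ are.
By Lemma \ref{extension}(1), $\rho$ is finitely generated, a contradiction.
\end{proof}

Theorem \ref{dp} fails for semigroups \cite[Example 4.5]{MR}. The following condition accounts for all such failures.

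\begin{defn}
We call a semigroup $T$ {\em right unital} if, for all $a,b\in T$, the pair $(a,b)$ belongs to the equivalence relation generated by $\{(at,bt):t\in T\}$.
\end{defn}

\begin{lemma}\label{unital}
Let $S$ and $T$ be semigroups with $T$ right unital, and let $\rho$ be a right congruence on $S\times T$.
If $(s,a)\,\rho\,(s',b)$, then $(sp,a)\,\rho\,(s'p,b)$ for all $p\in S$.
\end{lemma}

\begin{proof}
There exists $e\in T$ with $ae=a$.
This is clear if $a=a^2$, and otherwise follows by applying the definition to the pair $(a,a^2)$.
For every $t\in T$ we have
$$(s'p,bt)\,\rho\,(sp,at)=(sp,aet)\,\rho\,(s'p,bet).$$
Applying the definition to the pair $(b,be)$, we obtain $(s'p,b)\,\rho\,(s'p,be)$.
Since $(s'p,be)\,\rho\,(sp,ae)=(sp,a)$, the result follows.
\end{proof}

\begin{thm}\label{dpsemigroups}
For semigroups $S$ and $T$, the direct product $S\times T$ is right noetherian if and only if all of the following hold:
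\begin{enumerate}
\item $S$ and $T$ are right noetherian;
\item if $S$ is infinite, then $T$ is right unital;
\item if $T$ is infinite, then $S$ is right unital.
\end{enumerate}
\end{thm}

\begin{proof}
($\Rightarrow$) Condition (1) holds because $S$ and $T$ are quotients of $S\times T$.
For (2), let $a,b\in T$.
Let $\sigma$ be the equivalence relation generated by $\{(at,bt):t\in T\}$, and let $\sigma'$ be the one generated by $\sigma$ and $(a,b)$.
Then $c\,\sigma'\,d$ implies $ct\,\sigma\,dt$ for all $t\in T$.
For $X\subseteq S$, let $\rho_X$ be the equivalence relation on $S\times T$ that is given on $\{s\}\times T$ by $\sigma'$ if $s\in X$ and by $\sigma$ otherwise,
and that relates no elements with different first coordinates.
This is a right congruence.
If $\sigma\neq\sigma'$, then $\rho_X$ strictly increases with $X$, so $S$ must be finite.
This proves (2), and (3) is symmetric.

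($\Leftarrow$) The case where both factors are finite is trivial, so by symmetry we assume that $S$ is infinite.
By Lemma \ref{unital}, every right congruence on $S\times T$ is a congruence for the action of $S^1$ on the first coordinate.
If $T$ is finite, then this $S^1$-act is a finite union of copies of $S$, and is noetherian by Lemma \ref{extension}(2).

If $T$ is infinite, then Lemma \ref{unital} applies in both coordinates.
So every right congruence on $S\times T$ is a congruence on the $(S^1\times T^1)$-act $S\times T$.
This is a subact of $S^1\times T^1$, which is noetherian by Theorem \ref{dp}.
\end{proof}

Monoids are right unital, so we obtain a description of the semigroups that preserve right noetherian in direct products, in the sense of \cite[Definition 4.7]{MR}.

\begin{corollary}\label{preserves}
Let $S$ be a right noetherian semigroup.
Then $S\times M$ is right noetherian for every right noetherian monoid $M$ if and only if $S$ is right unital.
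\end{corollary}

\begin{remark}
Inverse semigroups are right unital.
Indeed, if $e=a^{-1}a$ and $f=b^{-1}b$, then the choices $t=e$, $ef$ and $f$ give the pairs $(a,be)$, $(af,be)$ and $(af,b)$.
Thus Theorem \ref{dpsemigroups} contains the results of \cite[Section 4]{MR} on finite monoids, commutative monoids and inverse semigroups.
The counterexamples given there involve the free monogenic semigroup and the two-element right zero semigroup, neither of which is right unital.
\end{remark}

\end{document}
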